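\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\stirling}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\stirlingsec}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nul}{nul}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
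\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Angle sums of linear images of orthoschemes]{Angle sums of linear images of Schl\"afli orthoschemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schl\"afli orthoschemes, conic intrinsic volumes, hyperplane arrangements, Stirling numbers, convex hulls of random walks, general position}
\subjclass[2020]{Primary: 60D05, 52C35. Secondary: 60G50, 52A55, 11B73}

\begin{abstract}
Godland and Kabluchko expressed the sums of the conic intrinsic volumes of the tangent cones of the Schl\"afli orthoschemes through Stirling numbers. We compute these sums for every linear image of an orthoscheme, averaged over the orders of its edge vectors, and more generally for linear images of the chambers of a finite or periodic hyperplane arrangement. This gives the expected angle sums and face numbers of the convex hull of any random walk in $\R^d$ with exchangeable steps, with no general position assumption. The Stirling formula turns out to be an upper bound, and we find all cases of equality. For independent steps with an arbitrary $d$-dimensional law, the expected number of $j$-faces is a polynomial in $\log n$ with a universal leading term, up to an error $O(n^{-1/2}\log^{d-1}n)$. The exponent $1/2$ is optimal.
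\end{abstract}

\maketitle

\section{Introduction}

Let $e_1,\ldots,e_n$ be the standard basis of $\R^n$. The simplex
\[
K_n^B=\conv\{0,e_1,e_1+e_2,\ldots,e_1+\ldots+e_n\}=\{x\in\R^n:1\ge x_1\ge\ldots\ge x_n\ge0\}
\]
is known as the Schl\"afli orthoscheme of type $B$. The orthoscheme $K_n^A$ of type $A$ is its image under the linear map to $\R^{n+1}$ sending $e_i$ to $e_i-(1,\ldots,1)/(n+1)$. For a polyhedral set $Q$ we consider the \emph{angle sums}
\[
\sigma_{j,k}(Q):=\sum_{F\in\cF_j(Q)}\upsilon_k(T_F(Q)),\qquad 0\le j\le k,
\]
where $T_F(Q)$ is the tangent cone at the $j$-face $F$ and $\upsilon_k$ is the $k$-th conic intrinsic volume. They include the sums of external angles ($k=j$) and of internal angles ($k=\dim Q$), and their sum over $k$ is the number $f_j(Q)$ of $j$-faces. Godland and Kabluchko~\cite[Theorem~3.1]{GK} proved that
\begin{equation}\label{eq:GK}
\sigma_{j,k}(K_n^A)=\sigma_{j,k}(K_n^B)=\frac{j!}{n!}\stirling{n+1}{k+1}\stirlingsec{k+1}{j+1}.
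\end{equation}

We ask what becomes of~\eqref{eq:GK} under an arbitrary linear map. If the map sends $e_i$ to $\xi_i\in\R^d$, then the image of $K_n^B$ is the convex hull of a walk,
\[
C_n:=\conv\{S_0,\ldots,S_n\},\qquad S_t:=\xi_1+\ldots+\xi_t,\quad S_0:=0.
\]
We take the steps $\xi_i$ to be random and exchangeable, which covers fixed vectors in uniformly random order. Suppose that $n\ge d$ and that any $d$ of the points $S_1,\ldots,S_n$ are a.s.\ linearly independent. Under this general position assumption, Kabluchko, Vysotsky and Zaporozhets~\cite{KVZ} computed $\E f_j(C_n)$. Godland, Kabluchko and Zaporozhets~\cite{GKZ} then computed $\E\sigma_{j,k}(C_n)$, which equals the right-hand side of~\eqref{eq:GK} for $k<d$.

The assumption excludes the simple random walk on $\Z^d$, and finding its expected face numbers and face probabilities was posed as an open problem in~\cite{KVZ}. Recently, Mysliuk~\cite{Mys} treated the planar case. He gave a formula for the expected number of edges for i.i.d.\ steps, and obtained the expansion $2\log n+c_0+O(n^{-1/2}\log n)$ for the simple random walk on $\Z^2$. Bolotin and Zaporozhets~\cite{BZ1,BZ2} removed general position from the formulas for expected mixed volumes and absorption probabilities, by an averaging identity for valuations on polytopes. Their identity does not apply directly to $f_j$ or $\sigma_{j,k}$, which are not valuations.

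We remove the assumption in all dimensions and for all $j$ and $k$. For every exchangeable walk we show that
\begin{equation}\label{eq:exact}
\E\sigma_{j,k}(C_n)=\sum_{m=0}^n\frac1{m!}\sum_{\substack{n_1,\ldots,n_m\in\N:\\ n_1+\ldots+n_m\le n}}\frac{\E c_{j,k}(\Delta_1,\ldots,\Delta_m)}{n_1\cdots n_m}.
\end{equation}
Here $\Delta_1,\ldots,\Delta_m$ are the increments of the walk over consecutive time intervals of lengths $n_1,\ldots,n_m$, and $c_{j,k}$ is an explicit integer depending only on the linear relations between them. Although this sum has terms of both signs, we prove that always
\begin{equation}\label{eq:bound}
\E\sigma_{j,k}(C_n)\le\frac{j!}{n!}\stirling{n+1}{k+1}\stirlingsec{k+1}{j+1}.
\end{equation}
For $1\le k<n$, equality holds if and only if any $k+1$ of the points $S_1,\ldots,S_n$ are a.s.\ linearly independent. So~\eqref{eq:GK} is an equality case of a sharp inequality. Both results extend to periodic hyperplane arrangements, in particular to the alcoves of all affine Weyl groups.

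Asymptotically the bound is attained for $k<d$ by every walk with i.i.d.\ steps that is not confined to a linear hyperplane. For such a walk we prove, with no moment, symmetry or continuity assumption, that
\begin{equation}\label{eq:asym}
\E\sigma_{j,k}(C_n)=p_{j,k}(\log n)+O(n^{-1/2}\log^kn),
\end{equation}
where $p_{j,k}$ is a polynomial of degree $k$ with a universal leading coefficient. The corresponding expansion of $\E f_j(C_n)$ contains the one in~\cite{Mys}, with the same remainder. The exponent $1/2$ cannot be improved. We do not determine the best power of the logarithm in the remainder, or closed forms for the lower coefficients of $p_{j,k}$.

The results are stated in Section~\ref{sec:main}. To obtain~\eqref{eq:exact}, we integrate Zaslavsky's formula over the fibres of the linear map with respect to the Euler characteristic. For~\eqref{eq:bound} we use coherent subdivisions, and for~\eqref{eq:asym} we show that moving a few steps into new dimensions changes the expected angle sums very little. The longer proofs are given in Section~\ref{sec:proofs}.

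\section{Preliminaries}

\subsection{Polyhedral sets and their images}
For a polyhedral set $Q$ let $\cF_j(Q)$ be the set of its $j$-faces, where $Q$ counts as a face of itself. Let $\vec Q$ be the linear subspace parallel to $\aff Q$. For a face $F$ and $x\in\relint F$, the tangent cone is $T_F(Q)=\pos(Q-x)$, and the normal cone $N_F(Q)$ is its polar.

The Euler characteristic $\chi$ is the linear functional on the span of the indicator functions of polyhedral sets which gives the value $(-1)^r$ to the relative interior of any $r$-dimensional polyhedral set. By Euler's relation, a non-empty polyhedral set $Q$ with recession cone $K$ satisfies
\begin{equation}\label{eq:euler}
\chi(Q)=\begin{cases}(-1)^{\dim K},&\text{if $K$ is a linear subspace},\\ 0,&\text{otherwise}.\end{cases}
\end{equation}

Given a linear map $L:\R^n\to\R^d$, we put $\nul(Q):=\dim Q-\dim LQ=\dim(\vec Q\cap\ker L)$. A face $F$ of a polyhedral set $P\subset\R^n$ is called \emph{full} if $T_F(P)\cap\ker L\subset\vec F$.

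\begin{lemma}\label{lem:full}
The map $G\mapsto F:=P\cap L^{-1}G$ is a bijection from the faces of $LP$ onto the full faces of $P$. Moreover, $G=LF$ and $T_G(LP)=LT_F(P)$.
\end{lemma}

\begin{proof}
Let $G$ be a face of $LP$. Then $F$ is a face of $P$ with $LF=G$. Take $x\in\relint F$. Since $Lx\in\relint G$, we have $T_G(LP)=\pos(LP-Lx)=LT_F(P)$. If $v\in T_F(P)\cap\ker L$, then $x+\eps v\in P\cap L^{-1}G=F$ for small $\eps>0$. So $F$ is full.

Conversely, let $F$ be full and $x\in\relint F$. Let $G$ be the face of $LP$ with $Lx\in\relint G$, and put $F':=P\cap L^{-1}G\supset F$. There is $x'\in\relint F'$ with $Lx'=Lx$. Then $x'-x\in T_F(P)\cap\ker L\subset\vec F$. Hence $x'\in F$ and $F'=F$.
\end{proof}

\subsection{Angles and conic intrinsic volumes}
We refer to~\cite{Sch} for the following facts. The solid angle $\alpha(C)$ of a polyhedral cone $C$ is its standard Gaussian measure in $\lin C$. The internal and external angles of $Q$ at $F$ are $\beta(F,Q)=\alpha(T_F(Q))$ and $\gamma(F,Q)=\alpha(N_F(Q))$. The conic intrinsic volumes
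\[
\upsilon_k(C)=\sum_{F\in\cF_k(C)}\alpha(F)\alpha(N_F(C))
\]
do not depend on the ambient space, and they sum to $1$. A linear subspace has $\upsilon_k=1$ if its dimension is $k$. Any other cone satisfies the Gauss--Bonnet relation $\sum_k(-1)^k\upsilon_k(C)=0$. Therefore
\begin{equation}\label{eq:GB}
\sum_k\sigma_{j,k}(Q)=f_j(Q),\qquad\sum_k(-1)^{k-j}\sigma_{j,k}(Q)=\ind\{\dim Q=j\}.
\end{equation}
Each $\upsilon_k$ is a valuation and respects all linear relations between indicator functions of polyhedral cones; see also~\cite{BMS}. Since the $k$-faces of $T_F(Q)$ are the cones $T_F(G)$ with $F\subset G\in\cF_k(Q)$, we have
\begin{equation}\label{eq:faces}
\sigma_{j,k}(Q)=\sum_{G\in\cF_k(Q)}\gamma(G,Q)\,\sigma_{j,k}(G),\qquad\sigma_{j,k}(G)=\sum_{F\in\cF_j(G)}\beta(F,G).
\end{equation}

\subsection{Hyperplane arrangements}
Let $\cA$ be a locally finite set of affine hyperplanes in $\R^n$. Its \emph{chambers} are the closures of the components of the complement, and its \emph{faces} are the faces of the chambers. Its \emph{flats} are the non-empty intersections of hyperplanes, together with $\R^n$. For a flat $X$ let $\mu(X)\ge1$ be the absolute value of the M\"obius function of the poset of flats, evaluated between $\R^n$ and $X$.

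Fix a face $F$. As $P$ runs over the chambers containing $F$, the cones $T_F(P)$ are the chambers of a linear arrangement. Its flats are the subspaces $\vec X$, where $X$ is a flat of $\cA$ containing $F$. We need two classical facts about it. First,
\begin{equation}\label{eq:Z}
\sum_{P\supset F}\ind_{T_F(P)}=\sum_{X\supset F}\mu(X)\ind_{\vec X}.
\end{equation}
At a given point, this is Zaslavsky's formula~\cite{Zas} for the number of chambers cut out by the hyperplanes through that point. For reflection groups, \eqref{eq:Z} is also noted in~\cite{BZ2}. Second, let $\phi\in\R^n$ be orthogonal to $\vec F$ but not to $\vec X$ for any flat $X\supsetneq\aff F$. Then
\begin{equation}\label{eq:GZ}
\#\{P\supset F:\phi\in N_F(P)\}=\mu(\aff F);
\end{equation}
see~\cite{GZ} or~\cite[Proposition~2.1]{Kab}.

We call $\cA$ \emph{periodic} if its chambers are bounded and it is invariant under a lattice $\Lambda$ of full rank. For finite $\cA$ we put $\Lambda=\{0\}$. In both cases, $\cC(\cA)$ and $\cF(\cA)$ denote sets of representatives of the chambers and of the faces modulo $\Lambda$. These sets are finite.

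\subsection{Stirling numbers}
As usual, $\stirling nk$ counts the permutations of $n$ elements with $k$ cycles, and $\stirlingsec nk$ counts the partitions of $n$ elements into $k$ blocks. There are $l!\stirlingsec{m+1}{l+1}$ sequences of $l$ pairwise disjoint non-empty subsets of $\{1,\ldots,m\}$. We also use the recurrence $\stirling{s+2}{i+1}=(s+1)\stirling{s+1}{i+1}+\stirling{s+1}{i}$ and the relations
\begin{equation}\label{eq:stirling}
\frac1{k!}\sum_{\substack{n_1,\ldots,n_k\in\N:\\ n_1+\ldots+n_k\le n}}\frac1{n_1\cdots n_k}=\frac1{n!}\stirling{n+1}{k+1}\sim\frac{\log^kn}{k!},\qquad n\to\infty.
\end{equation}

\section{Main results}\label{sec:main}

\subsection{Orthoschemes and random walks}
For vectors $y_1,\ldots,y_m$, $m\ge0$, write $y_I:=\sum_{i\in I}y_i$. Put $c_{j,k}(y_1,\ldots,y_m):=0$ if $\rk(y_1,\ldots,y_m)\ne k$. Otherwise put
\[
c_{j,k}(y_1,\ldots,y_m):=\sum_{l=0}^m(-1)^{(m-k)-(l-j)}\,\#\{(I_1,\ldots,I_l):\rk(y_{I_1},\ldots,y_{I_l})=j\},
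\]
where $I_1,\ldots,I_l$ run over pairwise disjoint non-empty subsets of $\{1,\ldots,m\}$. This function is symmetric and depends only on the linear relations between the $y_i$.

\begin{lemma}\label{lem:c}
If $y_1,\ldots,y_k$ are linearly independent, then $c_{j,k}(y_1,\ldots,y_k)=j!\stirlingsec{k+1}{j+1}$. If some $y_i$ is $0$, then $c_{j,k}(y_1,\ldots,y_m)=0$.
\end{lemma}

\begin{proof}
In the first case only $l=j$ contributes. In the second case let $I_0$ be the complement of $I_1\cup\ldots\cup I_l$ in $\{0,\ldots,m\}$. If $I_a=\{i\}$ for some $a$, merge $I_a$ into $I_{a-1}$. Otherwise remove $i$ from its set and insert $\{i\}$ directly after that set. This involution preserves the rank and changes $l$ by one.
\end{proof}

For $x_1,\ldots,x_n\in\R^d$ and a permutation $\pi$ of $\{0,1,\ldots,n\}$, let $x_\pi$ be the list of the sums $x_B$ over those cycles $B$ of $\pi$ which do not contain $0$.

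\begin{theorem}\label{thm:exact}
For arbitrary $x_1,\ldots,x_n\in\R^d$ and $0\le j\le k$,
\begin{equation}\label{eq:det}
\sum_{\tau}\sigma_{j,k}\big(\conv\{0,x_{\tau(1)},x_{\tau(1)}+x_{\tau(2)},\ldots,x_{\tau(1)}+\ldots+x_{\tau(n)}\}\big)=\sum_\pi c_{j,k}(x_\pi),
\end{equation}
where $\tau$ runs over the permutations of $\{1,\ldots,n\}$ and $\pi$ over those of $\{0,\ldots,n\}$. Consequently, \eqref{eq:exact} holds for every walk with exchangeable steps. Summing it over $k$ gives $\E f_j(C_n)$.
\end{theorem}

For linearly independent $x_i$, Lemma~\ref{lem:c} turns the right-hand side of~\eqref{eq:det} into $j!\stirling{n+1}{k+1}\stirlingsec{k+1}{j+1}$. For the two choices of the $x_i$ giving $K_n^A$ and $K_n^B$, the $n!$ simplices on the left are congruent, so we recover~\eqref{eq:GK}.

\begin{theorem}\label{thm:bound}
Let the steps be exchangeable, $1\le k\le n$ and $0\le j\le k$. Then~\eqref{eq:bound} holds. With $r:=\min(k+1,n)$, it is an equality if and only if $S_{t_1},\ldots,S_{t_r}$ are a.s.\ linearly independent for all $1\le t_1<\ldots<t_r\le n$.
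\end{theorem}

The omitted case $k=0$ is trivial, since $\sigma_{0,0}=1$ for every polytope.

\begin{theorem}\label{thm:asym}
Let $\xi_1,\xi_2,\ldots$ be i.i.d.\ random vectors in $\R^d$ whose law is not concentrated on a linear hyperplane. Let $0\le j\le k\le d-1$. Then~\eqref{eq:asym} holds as $n\to\infty$, where $p_{j,k}$ is a polynomial of degree $k$ with leading coefficient $\frac{j!}{k!}\stirlingsec{k+1}{j+1}$.
\end{theorem}

The other coefficients and the implied constant may depend on the law. If the law is concentrated on a proper subspace, one applies the theorem in the smallest such subspace.

\begin{corollary}\label{cor:f}
Under the same assumptions, for $0\le j\le d-1$ there is a polynomial $q_j$ of degree $d-1$ with leading coefficient $\frac{2\cdot j!}{(d-1)!}\stirlingsec d{j+1}$ such that
\[
\E f_j(C_n)=q_j(\log n)+O(n^{-1/2}\log^{d-1}n).
\]
The expected internal angle sum $\E\sigma_{j,d}(C_n)$ has an expansion of the same form with half the leading coefficient.
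\end{corollary}

\begin{proof}
By~\eqref{eq:GB}, we have $f_j=2(\sigma_{j,d-1}+\sigma_{j,d-3}+\ldots)$ and $\sigma_{j,d}=\sigma_{j,d-1}-\sigma_{j,d-2}+\ldots$, up to terms $\pm\ind\{\dim C_n=j\}$. As long as the previous steps span a proper subspace, the next step leaves it with probability bounded away from zero; see Lemma~\ref{lem:anti}. So $\PP[\dim C_n<d]$ decays exponentially, and Theorem~\ref{thm:asym} applies.
\end{proof}

\begin{example}[The exponent $1/2$ is optimal]
Let $d=2$. Let the first coordinate of $\xi_i$ be uniform on $[0,1]$, and let the second be an independent symmetric sign. Almost surely, two increments over disjoint intervals are collinear only if both are horizontal. For $m\ge1$ positive multiples of one non-zero vector, $c_{1,1}=(-1)^{m-1}$, because $\sum_{l\ge0}(-1)^ll!\stirlingsec{m+1}{l+1}=0$. Put $b_i:=4^{-i}\binom{2i}i$ and
\[
g(z):=\sum_{i\ge1}\frac{b_i}{2i}z^{2i}=\log\frac2{1+\sqrt{1-z^2}}.
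\]
Then~\eqref{eq:exact} gives $(1-z)\sum_n\E\sigma_{1,1}(C_n)z^n=-\log(1-z)-g(z)+1-e^{-g(z)}$, that is,
\[
\E\sigma_{1,1}(C_n)=\sum_{i=1}^n\frac1i-\sum_{1\le i\le n/2}\frac{(i-1)b_i}{2i(2i-1)}.
\]
The terms of the last sum are of order $i^{-3/2}$. So the remainder in~\eqref{eq:asym} has exact order $n^{-1/2}$, and by~\eqref{eq:GB} so has the one in Corollary~\ref{cor:f}.
\end{example}

\subsection{Chambers of hyperplane arrangements}
Theorems~\ref{thm:exact} and~\ref{thm:bound} are special cases of the next two results, in which $L:\R^n\to\R^d$ is an arbitrary linear map.

\begin{theorem}\label{thm:arr}
Let $\cA$ be finite or periodic. For $0\le j\le k$,
\begin{equation}\label{eq:arr}
\sum_{P\in\cC(\cA)}\sigma_{j,k}(LP)=\sum_{\substack{F\in\cF(\cA):\\ \dim LF=j}}\ \sum_{\substack{\text{flats }X\supset F:\\ \dim LX=k}}(-1)^{\nul(X)-\nul(F)}\mu(X).
\end{equation}
\end{theorem}

For injective $L$ this follows from the formula of Klivans and Swartz~\cite{KS}, applied at each face.

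\begin{theorem}\label{thm:arrbound}
Let $\cA$ be periodic, $1\le k\le n$ and $0\le j\le k$. Then
\begin{equation}\label{eq:arrbound}
\sum_{P\in\cC(\cA)}\sigma_{j,k}(LP)\le\sum_{\substack{F\in\cF(\cA):\\ \dim F=j}}\ \sum_{\substack{\text{flats }X\supset F:\\ \dim X=\dim LX=k}}\mu(X)\le\sum_{P\in\cC(\cA)}\sigma_{j,k}(P).
\end{equation}
The two outer sums are equal if and only if $L$ is injective on every flat of dimension $\min(k+1,n)$.
\end{theorem}

The proof is given in Section~\ref{sec:proofbound}. For example, let $P$ be an alcove of an affine Weyl group, and let $W_0$ be the group of linear parts. Then we may take $\cC(\cA)=\{wP:w\in W_0\}$. Hence $\E\sigma_{j,k}(LP)\le\sigma_{j,k}(P)$ for every random $L$ whose law is invariant under $L\mapsto Lw$, $w\in W_0$. The inequality can fail for unbounded chambers: an octant in $\R^3$ has $\sigma_{0,1}=3/8$, while its projection to a coordinate axis has $\sigma_{0,1}=1/2$.

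\subsection{Method of proof of Theorems~\ref{thm:exact}, \ref{thm:bound} and~\ref{thm:arr}}
The exact formulas come from the following identity, proved in Section~\ref{sec:prooflocal}.

\begin{proposition}\label{prop:local}
For every face $F$ of $\cA$ and every linear map $L$,
\begin{equation}\label{eq:local}
\sum_{\substack{P\supset F:\\ F\text{ is full in }P}}\ind_{LT_F(P)}=\sum_{X\supset F}(-1)^{\nul(X)-\nul(F)}\mu(X)\ind_{L\vec X}.
\end{equation}
\end{proposition}

Evaluated at the origin, \eqref{eq:local} counts the chambers meeting a given subspace trivially. Counts of this kind go back to Las Vergnas~\cite{LV} and to Greene and Zaslavsky~\cite{GZ}. For angles we need the identity between the functions themselves.

\begin{proof}[Proof of Theorem~\ref{thm:arr} assuming Proposition~\ref{prop:local}]
By Lemma~\ref{lem:full}, the left-hand side of~\eqref{eq:arr} is the sum of $\upsilon_k(LT_F(P))$ over the pairs $F\subset P$, taken modulo $\Lambda$, such that $F$ is full in $P$ and $\dim LF=j$. Choose the representative of each pair so that $F\in\cF(\cA)$. Now apply $\upsilon_k$ to~\eqref{eq:local} and sum over $F$.
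\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:exact} and~\ref{thm:bound} assuming Theorems~\ref{thm:arr} and~\ref{thm:arrbound}]
Write points of $\R^n$ as $(v_1,\ldots,v_n)$ and put $v_0:=0$. The hyperplanes $v_a-v_b=q$, where $0\le a<b\le n$ and $q\in\Z$, form a periodic arrangement with $\Lambda=\Z^n$. Modulo $\Lambda$, its chambers are the $n!$ images of $K_n^B$ under permutations of the coordinates. With $Le_i=x_i$, the left-hand sides of~\eqref{eq:det} and~\eqref{eq:arr} therefore agree.

Modulo $\Lambda$, a face $F$ is given by the order of the fractional parts of the coordinates. It corresponds to an ordered partition $(J_0,J_1,\ldots,J_l)$ of $\{0,\ldots,n\}$ with $0\in J_0$. We have $\dim F=l$ and $L\vec F=\lin\{x_{J_1},\ldots,x_{J_l}\}$.

The hyperplanes containing $F$ form a product of braid arrangements on $J_0,\ldots,J_l$. So the flats $X\supset F$ correspond to the partitions $\{B_0,\ldots,B_m\}$ refining it, where $0\in B_0$. For such a flat,
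\[
\dim X=m,\qquad L\vec X=\lin\{x_{B_1},\ldots,x_{B_m}\},\qquad\mu(X)=\prod_{i=0}^m(|B_i|-1)!.
\]
The last product is the number of permutations $\pi$ whose cycles are $B_0,\ldots,B_m$. For fixed $B_0,\ldots,B_m$, choosing $J_1,\ldots,J_l$ amounts to choosing disjoint non-empty subsets $I_1,\ldots,I_l$ of $\{1,\ldots,m\}$. The signed sum over $F$ in~\eqref{eq:arr} is thus $c_{j,k}(x_{B_1},\ldots,x_{B_m})$. This proves~\eqref{eq:det}.

There are $n!/(n_1\cdots n_m)$ ways to choose $\pi$ together with an ordering of its cycles avoiding $0$ such that these cycles have lengths $n_1,\ldots,n_m$. Taking expectations in~\eqref{eq:det} and using exchangeability gives~\eqref{eq:exact}.

Finally, apply Theorem~\ref{thm:arrbound} with $Le_i=\xi_i$. The right-hand side of~\eqref{eq:arrbound} is $n!\,\sigma_{j,k}(K_n^B)$, and~\eqref{eq:bound} follows. Equality holds if and only if a.s.\ the sums $\xi_{B_1},\ldots,\xi_{B_r}$ are linearly independent for all disjoint non-empty $B_1,\ldots,B_r$. By exchangeability it suffices to consider consecutive intervals, which gives the stated condition.
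\end{proof}

\subsection{Method of proof of Theorem~\ref{thm:asym}}
We work under the assumptions of that theorem, with $k\ge1$, and put $\delta_n:=n^{-1/2}\log^kn$. Regard $\R^d$ as a subspace of $\R^{d+s}$. Add to $\xi_1,\ldots,\xi_n$ another $s$ steps which are linearly independent modulo $\R^d$, and perform all $n+s$ steps in uniformly random order. Let $A_s(n)$ be the expected value of $\sigma_{j,k}$ for the convex hull of this walk. In particular, $A_0(n)=\E\sigma_{j,k}(C_n)$. Define the formal power series
\[
a_i(z):=\sum_{m\ge0}\frac1{m!}\sum_{n_1,\ldots,n_m\in\N}\frac{z^{n_1+\ldots+n_m}}{n_1\cdots n_m}\,\E c_{j,k}(\Delta_1,\ldots,\Delta_m,v_1,\ldots,v_i),
\]
where $v_1,\ldots,v_i$ are any vectors that are linearly independent modulo $\R^d$.

\begin{lemma}\label{lem:gf}
The numbers $A_s(n)$ do not depend on the choice of the added steps, and
\[
\Phi_s(z):=\sum_{n\ge0}\frac{(n+s)!}{n!}A_s(n)z^n=(1-z)^{-s-1}\sum_{i=0}^s\stirling{s+1}{i+1}a_i(z).
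\]
Moreover, $a_k(z)=j!\stirlingsec{k+1}{j+1}$.
\end{lemma}

\begin{proof}
Apply~\eqref{eq:det} to the $n+s$ steps. Call $0$ and the indices of the added steps special. A permutation $\pi$ is given by a permutation of the $s+1$ special indices, a list of ordinary indices inserted after each of them, and a set of cycles of ordinary indices. The lists have exponential generating function $(1-z)^{-s-1}$. Suppose that the special indices form $i+1$ cycles. The sums over the $i$ cycles avoiding $0$ are linearly independent modulo $\R^d$, so we may replace them by $v_1,\ldots,v_i$ in $c_{j,k}$. The ordinary cycles then contribute $a_i(z)$.

For $i=k$, the rank is $k$ only if all $\Delta_1,\ldots,\Delta_m$ vanish. By Lemma~\ref{lem:c}, only $m=0$ contributes to $a_k$.
\end{proof}

The probabilistic input is the next estimate, proved in Section~\ref{sec:proofstab}.

\begin{proposition}\label{prop:stab}
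For every fixed $s$ we have $A_s(n-s)=A_0(n)+O(\delta_n)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:asym} assuming Proposition~\ref{prop:stab}]
Let $O[b]$ stand for a power series whose $n$-th coefficient is $O(n^b\delta_n)$. For $b\ge0$, division by $1-z$ turns $O[b]$ into $O[b+1]$. Proposition~\ref{prop:stab} gives $A_{s+1}(n)-A_s(n+1)=O(\delta_n)$, which means that $\Phi_{s+1}-\Phi_s'=O[s+1]$. On the other hand, Lemma~\ref{lem:gf} and the recurrence for the Stirling numbers give
\[
\Phi_{s+1}-\Phi_s'=(1-z)^{-s-2}\sum_{i=0}^s\stirling{s+1}{i+1}\rho_i,\qquad\rho_i:=a_{i+1}-(1-z)a_i'.
\]
By induction on $s$, we get $(1-z)^{-s-2}\rho_s=O[s+1]$. In terms of $\Psi_s:=(1-z)^{-s-1}a_s$, this reads
\begin{equation}\label{eq:ode}
\Psi_s'-\frac{s+1}{1-z}\Psi_s=\Psi_{s+1}+O[s+1].
\end{equation}
Write the $n$-th coefficients of $\Psi_s$ and $\Psi_s/(1-z)$ as $\binom{n+s}sg_s(n)$ and $\binom{n+s+1}{s+1}\bar g_s(n)$. Then $g_0=A_0$, and $g_k$ is the constant $a_k$. Comparing coefficients in~\eqref{eq:ode} yields
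\begin{equation}\label{eq:rec1}
(s+1)\big(g_s(n+1)-\bar g_s(n)\big)=g_{s+1}(n)+O(\delta_n).
\end{equation}
By the definition of $\bar g_s$ and by~\eqref{eq:rec1},
\begin{equation}\label{eq:rec2}
\bar g_s(n+1)-\bar g_s(n)=\frac{s+1}{n+s+2}\big(g_s(n+1)-\bar g_s(n)\big)=\frac{g_{s+1}(n)+O(\delta_n)}{n+s+2}.
\end{equation}
Suppose that $g_{s+1}(n)=p(\log n)+O(\delta_n)$ for a non-zero polynomial $p$. Since $\sum_{r\ge n}\delta_r/r=O(\delta_n)$, summing~\eqref{eq:rec2} gives $\bar g_s(n)=\tilde p(\log n)+O(\delta_n)$ for some antiderivative $\tilde p$ of $p$. By~\eqref{eq:rec1}, $g_s$ has an expansion of the same form with the polynomial $\tilde p+p/(s+1)$. Descending from $s=k-1$ to $s=0$, we obtain~\eqref{eq:asym} with degree $k$ and leading coefficient $a_k/k!$.
\end{proof}

\subsection{Applications}
\subsubsection*{Face probabilities}
Suppose that the law of the steps is invariant under permutations and sign changes, as it is for the simple random walk on $\Z^d$. Fix $V=\{t_0<\ldots<t_l\}\subset\{0,\ldots,n\}$ and let $Le_i=\xi_i$. Let $F$ be the face of $K_n^B$ with vertices $e_1+\ldots+e_t$, $t\in V$. The cone $T_F(K_n^B)$ is a chamber of the reflection group $W$ of type
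\[
B_{t_0}\times A_{t_1-t_0-1}\times\ldots\times A_{t_l-t_{l-1}-1}\times B_{n-t_l};
\]
see~\cite[Section~3.3]{GK}. By Lemma~\ref{lem:full}, $V$ is the set of all times at which the walk visits some face of $C_n$ if and only if $F$ is full. The law of $L$ is invariant under $W$. So~\eqref{eq:local} for the mirrors of $W$, evaluated at the origin, gives
\[
\PP[V\text{ is the set of visiting times of a face of }C_n]=\frac1{|W|}\sum_X\mu(X)\,\E(-1)^{\nul(X)-\nul(F)},
\]
where $X$ runs over the flats of the mirror arrangement.

\subsubsection*{Minkowski sums}
Consider $b$ walks in $\R^d$ with $n_1,\ldots,n_b$ steps, $n:=n_1+\ldots+n_b$, whose joint law is invariant under permuting the steps within each walk. The Minkowski sum $M$ of their convex hulls is a linear image of $K:=K_{n_1}^B\times\ldots\times K_{n_b}^B$. Applied to the product arrangement, Theorem~\ref{thm:arr} computes $\E\sigma_{j,k}(M)$, and Theorem~\ref{thm:arrbound} gives $\E\sigma_{j,k}(M)\le\sigma_{j,k}(K)$. The right-hand side is evaluated in~\cite[Theorem~3.5]{GK}.

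For $1\le k\le n$, equality holds if and only if any $\min(k+1,n)$ sums over disjoint non-empty sets of steps, each set taken from a single walk, are a.s.\ linearly independent. If $n\ge d$ and any $d$ such sums are a.s.\ independent, then by~\eqref{eq:GB} the formula for $\E f_j(M)$, $j<d$, proved in~\cite[Section~3.4]{GK} for Gaussian walks remains true.

\section{Proofs: Angle sums of linear images}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:local}}\label{sec:prooflocal}
\begin{proof}
Fix $y\in\R^d$. We multiply~\eqref{eq:Z} by the indicator function of the fibre $L^{-1}y$ and apply $\chi$.

The set $\vec X\cap L^{-1}y$ is empty if $y\notin L\vec X$, and otherwise it is an affine subspace of dimension $\nul(X)$. So the right-hand side becomes $\sum_X(-1)^{\nul(X)}\mu(X)\ind_{L\vec X}(y)$.

The set $T_F(P)\cap L^{-1}y$ is non-empty if and only if $y\in LT_F(P)$. Its recession cone is then $T_F(P)\cap\ker L$. The largest linear subspace in $T_F(P)$ is $\vec F$. Hence this recession cone is a subspace exactly when $F$ is full in $P$, and in that case it has dimension $\nul(F)$. By~\eqref{eq:euler}, the left-hand side becomes $(-1)^{\nul(F)}$ times the left-hand side of~\eqref{eq:local} at $y$.
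\end{proof}

\subsection{Proof of Theorem~\ref{thm:arrbound}}\label{sec:proofbound}
\begin{proof}
The second inequality in~\eqref{eq:arrbound} follows from Theorem~\ref{thm:arr} for the identity map. We prove the first one in three steps and then discuss equality.

\smallskip\noindent\textsc{Step 1.}
Let $H$ be one of the finitely many $k$-dimensional subspaces of the form $L\vec X$, where $X$ is a flat. Call $u\in H^\perp$ \emph{generic} if it is orthogonal to $L\vec X$ only for those flats $X$ for which $L\vec X\subset H$. Almost every $u\in H^\perp$ is generic. Let $P^u$ be the face of the chamber $P$ on which $\langle u,L\,\cdot\,\rangle$ is maximal. For generic $u$, the polytope $LP^u$ lies in a translate of $H$. If $u_H$ is a standard Gaussian vector in $H^\perp$, then~\eqref{eq:faces} says that
\[
\sigma_{j,k}(LP)=\sum_H\E\sigma_{j,k}(LP^{u_H}).
\]
We claim that for every generic $u$,
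\begin{equation}\label{eq:claim}
\sum_{P\in\cC(\cA)}\sigma_{j,k}(LP^u)\le\sum_{\substack{E\in\cF(\cA):\\ \dim E=k,\ L\vec E=H}}\mu(\aff E)\,\sigma_{j,k}(LE).
\end{equation}
This suffices. Indeed, let $L$ be injective on a $k$-dimensional flat $X$, and let $F\subset X$ be a $j$-face. The angles $\beta(LF,LE)$ over all $k$-faces $E$ with $F\subset E\subset X$ add up to $1$. So the right-hand sides of~\eqref{eq:claim}, summed over $H$, give the middle term of~\eqref{eq:arrbound}.

\smallskip\noindent\textsc{Step 2.}
Choose $h\in\R^n$ which is not orthogonal to any non-zero subspace of the form $\vec X\cap\ker L$. Call a face $E$ of $P^u$ \emph{upper} if $\langle h,\cdot\rangle\le0$ on $T_E(P)\cap\ker L$. Equivalently, the points of $\relint E$ maximize $\langle h,\cdot\rangle$ on their $L$-fibres in $P$. By the choice of $h$, the map $L$ is injective on every upper face, and the maximizer in each fibre is unique. The images of the upper faces form a polytopal subdivision of $LP^u$, namely the coherent subdivision induced by $h$; see~\cite{BS}. We show that
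\begin{equation}\label{eq:subdiv}
\sigma_{j,k}(LP^u)\le\sum_{E\text{ upper},\ \dim E=k}\sigma_{j,k}(LE).
\end{equation}
Both sides vanish unless $\dim LP^u=k$. In that case the right-hand side is the sum, over all $j$-cells of the subdivision, of the internal angle of $LP^u$ at a relative interior point of the cell. Every $j$-face of $LP^u$ contains a $j$-cell, and~\eqref{eq:subdiv} follows.

The inequality is strict if the subdivision has a vertex in $\relint LP^u$. For $j<k$, a $j$-cell containing this vertex contributes an additional $1$. For $j=k$, there are at least two $k$-cells.

\smallskip\noindent\textsc{Step 3.}
Let $E$ be a $k$-face with $L\vec E=H$. To deduce~\eqref{eq:claim} from~\eqref{eq:subdiv}, we show that $E$ is an upper face of $P^u$ for at most $\mu(\aff E)$ chambers $P$. Since $L$ is injective on $\vec E$, there is $w\in\R^d$ such that $h':=h-L^\top w$ is orthogonal to $\vec E$. Put $\phi:=L^\top u+\eps h'$ with a small $\eps>0$. Then $\phi$ is orthogonal to $\vec E$.

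Let $X\supsetneq\aff E$ be a flat. If $L\vec X\ne H$, then $L^\top u$ is not orthogonal to $\vec X$. If $L\vec X=H$, then $L^\top u$ is orthogonal to $\vec X$, while $h'$ is not orthogonal to the non-zero subspace $\vec X\cap\ker L$. In both cases $\phi$ is not orthogonal to $\vec X$. So~\eqref{eq:GZ} applies to $E$ and $\phi$.

Now let $E$ be an upper face of $P^u$. The functional $\langle L^\top u,\cdot\rangle$ is non-positive on $T_E(P)$ and vanishes there exactly on $T_E(P^u)$. The latter cone is mapped into $H=L\vec E$. Each of its elements is therefore the sum of a vector in $\vec E$ and a vector in $T_E(P)\cap\ker L$. Hence $\langle h',\cdot\rangle\le0$ on $T_E(P^u)$. Checking finitely many generators of $T_E(P)$, we find that $\phi\in N_E(P)$ for small $\eps$. By~\eqref{eq:GZ}, this happens for only $\mu(\aff E)$ chambers.

\smallskip\noindent\textsc{Step 4.}
Since the chambers are bounded, every flat contains faces and flats of all smaller dimensions. It is also contained in flats of all larger dimensions. Suppose that $L$ is injective on all flats of dimension $\min(k+1,n)$. Then $\dim LX=k$ holds exactly for the $k$-dimensional flats, and $L$ is injective on them. So~\eqref{eq:arr} has the same value for $L$ as for the identity.

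Conversely, if $L$ is not injective on some $k$-dimensional flat, then the second inequality in~\eqref{eq:arrbound} is strict. It remains to consider the case in which $L$ is injective on all flats of dimension at most $k$, but not on a flat $Z$ of dimension $k+1$. Then $H:=L\vec Z$ has dimension $k$. We show that~\eqref{eq:claim} is strict for every generic $u\in H^\perp$.

Take a vertex $v\in Z$ of $\cA$ and a non-zero $z\in\vec Z\cap\ker L$. Let $E_0\subset Z$ be the face whose relative interior contains $v+\eps z$ for small $\eps>0$. As $L$ is not injective on $E_0$, we have $\aff E_0=Z$. By~\eqref{eq:GZ}, the finitely many closed cones $N_{E_0}(P)$, $P\supset E_0$, cover a dense subset of $\vec Z^\perp$, hence all of it. In particular one of them contains $L^\top u$, so that $E_0\subset P^u$ for some chamber $P$. Then $\dim LP^u=k$ and
\[
Lv=L(v+\eps z)\in\relint LE_0\subset\relint LP^u.
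\]
Choose the vector $h$ of Step~2 in the interior of $N_{\{v\}}(P)$. Then $\{v\}$ is an upper face of $P^u$, and~\eqref{eq:subdiv} is strict for this chamber. Hence~\eqref{eq:claim} is strict, and so is the first inequality in~\eqref{eq:arrbound}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:stab}}\label{sec:proofstab}
We use the Kolmogorov--Rogozin inequality~\cite{Rog} in the following form. If a real random variable has no atom of mass larger than $q<1$, then the atoms of a sum of $m$ independent copies have mass at most $C_0((1-q)m)^{-1/2}$, where $C_0$ is an absolute constant.

\begin{lemma}\label{lem:anti}
There are $\kappa,\kappa'>0$ such that for all $u\in\R^d\setminus\{0\}$ and $m\in\N$,
\[
\PP[\langle\xi_1,u\rangle\ne0]\ge\kappa,\qquad\PP[\langle S_m,u\rangle=0]\le\kappa'm^{-1/2}.
\]
\end{lemma}

\begin{proof}
For a random vector $Y$ let $U$ be the smallest linear subspace containing it a.s. The function $u\mapsto\PP[\langle Y,u\rangle\ne0]$ is positive on the unit sphere of $U$, and it is lower semicontinuous by Fatou's lemma. So it is bounded away from zero outside $U^\perp$. With $Y=\xi_1$ this is the first claim.

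Now take $Y=\xi_1-\xi_2$. For $u\notin U^\perp$, the largest atom $q$ of $\langle\xi_1,u\rangle$ satisfies $q^2\le\PP[\langle Y,u\rangle=0]$. It is thus bounded away from $1$, and the Kolmogorov--Rogozin inequality applies. For $u\in U^\perp\setminus\{0\}$, the variable $\langle\xi_1,u\rangle$ is a.s.\ a non-zero constant, so $\langle S_m,u\rangle\ne0$ a.s.
\end{proof}

Fix $s\ge1$ and $n\ge2$. We lift some of the steps to $\R^{d+s}$; a lifting of all steps is used for expected volumes in~\cite{BZ1}. \emph{Mark} each step independently with probability $1/n$, and let $\eta_i$ be the indicator that step $i$ is marked. Let $\zeta_i$ be standard Gaussian vectors in $\R^s$, all variables being independent. For $\eps\ge0$ let $S^\eps$ be the walk with the i.i.d.\ steps $(\xi_i,\eps\eta_i\zeta_i)$, and let $C_n^\eps$ be its convex hull. Thus $C_n^0=C_n$.

A set of times $V=\{t_0<\ldots<t_l\}\subset\{0,\ldots,n\}$ defines $l$ \emph{blocks} of steps, with sums $\Delta_i^\eps:=S^\eps_{t_i}-S^\eps_{t_{i-1}}$. Let $H_\eps(V)$ be the span of these sums. Let $N$ be an independent standard Gaussian vector in $\R^{d+s}$, and let $u_\eps$ be its projection to $H_\eps(V)^\perp$.

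If $\dim H_\eps(V)=k$, let $\gamma_\eps(V)$ be the probability, with respect to $N$ only, that $V$ is exactly the set of times maximizing $\langle S_t^\eps,u_\eps\rangle$. Otherwise put $\gamma_\eps(V):=0$. Then $\gamma_\eps(V)$ is non-zero precisely when $V$ is the set of visiting times of a $k$-face of $C_n^\eps$, and it is the external angle at that face. By~\eqref{eq:faces},
\begin{equation}\label{eq:w}
\sigma_{j,k}(C_n^\eps)=\sum_Vw_\eps(V),\qquad w_\eps(V):=\gamma_\eps(V)\,\sigma_{j,k}(\conv\{S_t^\eps:t\in V\})\le\gamma_\eps(V)|V|^{k+1}.
\end{equation}
The last bound holds because a $j$-face is determined by $j+1$ of its vertices.

Call $V$ \emph{critical} if some block $b$ contains a marked step and satisfies $\Delta_b^0\in\lin\{\Delta_i^0:i\ne b\}$. If $V$ is not critical, then no linear relation between the $\Delta_i^0$ involves a block with a marked step. In that case the $\Delta_i^\eps$ satisfy exactly the same linear relations as the $\Delta_i^0$. Put
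\[
R_\eps:=\sum_{V\text{ critical}}\gamma_\eps(V)|V|^{2k+2}.
\]

\begin{lemma}\label{lem:crit}
We have $\E R_\eps=O(\delta_n)$, uniformly in $\eps\ge0$.
\end{lemma}

The cyclic shift argument below goes back to Baxter~\cite{Bax}. Cutting the path at its visits to a supporting hyperplane is also the method of~\cite{VZ} and~\cite{Mys}.

\begin{proof}
Let $u\in\R^{d+s}$ have a non-zero component in $\R^d$. Call a block an \emph{excursion} if the scalar products of its partial sums with $u$ are negative, except for the last one, which is zero. Let $e_u(m)$ be the probability that the first $m$ steps form an excursion. These events are disjoint for different $m$, and they all exclude $\langle S_1^\eps,u\rangle>0$. Reversing the order of the steps shows that $e_u(m)=e_{-u}(m)$. By Lemma~\ref{lem:anti} we have $\PP[\langle S_1^\eps,u\rangle\ne0]\ge\kappa/2$. Hence
\begin{equation}\label{eq:theta}
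\sum_{m\ge1}e_u(m)\le\theta:=1-\kappa/4.
\end{equation}

Let $V$ be critical because of the block $b$, and let $\dim H_\eps(V)=k$. Choose a basis of $\lin\{\Delta_i^\eps:i\ne b\}$ among these vectors, and let $B$ consist of its indices and of $b$. Then $|B|\le k+1$, and the following event $D$ occurs:
\begin{itemize}
\item the vectors $\Delta_i^\eps$, $i\in B$, span a space of dimension $k$;
\item the block $b$ contains a marked step;
\item $\Delta_b^0\in\lin\{\Delta_i^0:i\in B\setminus\{b\}\}$.
\end{itemize}
The vector $u:=u_\eps$ is determined by $N$ and the blocks in $B$. Its component in $\R^d$ is a.s.\ non-zero, since $k<d$.

Fix $l$, $B$, $b$ and the lengths $n_i$ of the blocks $i\in B$. Condition on $N$ and on the steps in these blocks. The set of maximizing times equals $V$ if and only if all $l$ blocks are excursions and the walk stays strictly below the level of $S^\eps_{t_0}$ before $t_0$ and after $t_l$. These conditions concern independent groups of steps.

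First keep all block lengths fixed and sum over $t_0$. Joining the initial and the final part of the walk, we see that their probabilities add up to the probability that a walk of length $n-(t_l-t_0)$ attains its maximum only once. This is at most $1$. Next sum over the lengths of the blocks outside $B$. By~\eqref{eq:theta}, this gives a factor of at most $\theta^{l-k-1}$.

What remains is the probability that $D$ occurs and all blocks in $B$ are excursions. Cyclic shifts of the triples $(\xi_t,\eta_t,\zeta_t)$ within these blocks preserve the law, the event $D$ and the vector $u$. At most one cyclic shift of a block is an excursion. So the probability is at most $\PP[D]/\prod_{i\in B}n_i$. The marks are independent of the $\xi_t$, and $|B\setminus\{b\}|\le k<d$. Lemma~\ref{lem:anti} therefore gives $\PP[D]\le(n_b/n)\,\kappa'n_b^{-1/2}$.

There are at most $(l+1)^{k+1}$ choices of $(B,b)$. Altogether,
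\[
\E R_\eps\le\sum_{l\ge1}(l+1)^{3k+3}\theta^{l-k-1}\cdot\frac{\kappa'}n\sum_{m=1}^nm^{-1/2}\cdot\Big(\sum_{m=1}^n\frac1m\Big)^k=O(\delta_n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
Fix $n$ and a realization of the steps. We compare the terms of~\eqref{eq:w} for $\eps=0$ and for $\eps\downarrow0$. The critical sets contribute at most $R_0+R_\eps$ to the difference. A non-critical set with $\dim H_0(V)\ne k$ contributes nothing.

Let $V$ be non-critical with $\dim H_0(V)=k$. The linear map $H_0(V)\to H_\eps(V)$ sending $\Delta_i^0$ to $\Delta_i^\eps$ is well defined and tends to the inclusion as $\eps\downarrow0$. Hence $u_\eps\to u_0$, and the internal angles of $\conv\{S_t^\eps:t\in V\}$ converge to those for $\eps=0$. Put
\[
V^*:=\{t\in\{0,\ldots,n\}:S_t-S_{t_0}\in H_0(V)\}\supset V.
\]
For $t\notin V^*$ we have $\langle S_t-S_{t_0},u_0\rangle\ne0$ for almost every $N$. So the probability that $\langle S_t^\eps-S_{t_0}^\eps,u_\eps\rangle<0$ for all $t\notin V^*$ tends to $\gamma_0(V^*)$. There are three cases.
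\begin{enumerate}
\item If $V^*=V$, then $w_\eps(V)\to w_0(V)$.
\item If $V^*\ne V$ and $V^*$ is not critical, then $H_\eps(V^*)=H_\eps(V)$ for all $\eps\ge0$, as both spaces have dimension $k$. So $\langle S_t^\eps,u_\eps\rangle$ is constant on $V^*$, and $w_\eps(V)=w_0(V)=0$.
\item If $V^*$ is critical, then $V^*\ne V$. So $w_0(V)=0$, and $\limsup_{\eps\downarrow0}w_\eps(V)\le\gamma_0(V^*)|V^*|^{k+1}$.
\end{enumerate}
A $k$-face of $C_n^\eps$ is determined by $k+1$ of its visiting times. Hence a given $V^*$ contains at most $|V^*|^{k+1}$ sets $V$ with $w_\eps(V)\ne0$, and the third case contributes at most $R_0$ in the limit. We conclude that
\[
\limsup_{\eps\downarrow0}\Big(\big|\sigma_{j,k}(C_n^\eps)-\sigma_{j,k}(C_n)\big|-R_\eps\Big)\le2R_0.
\]
All these variables are bounded for fixed $n$. Fatou's lemma and Lemma~\ref{lem:crit} give
\begin{equation}\label{eq:L1}
\limsup_{\eps\downarrow0}\E\big|\sigma_{j,k}(C_n^\eps)-\sigma_{j,k}(C_n)\big|=O(\delta_n).
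\end{equation}

Finally, condition on the event that exactly $s$ steps are marked. Its probability tends to $e^{-1}/s!$, so~\eqref{eq:L1} also holds for the conditional expectation. The event is independent of $C_n$. Given this event, the steps of $S^\eps$ are exchangeable, and for $\eps>0$ the marked ones are a.s.\ linearly independent modulo $\R^d$. By Lemma~\ref{lem:gf}, the conditional expectation of $\sigma_{j,k}(C_n^\eps)$ equals $A_s(n-s)$ for every $\eps>0$. Hence $A_s(n-s)-A_0(n)=O(\delta_n)$.
\end{proof}

\end{document}
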